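\documentclass[envcountsame]{llncs}
\usepackage{a4wide,amsmath,amssymb,enumerate}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\tp}{\mathrm{tp}}

\begin{document}
\title{The Isomorphism Problem on Hereditary Classes of Automatic Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
A structure is automatic if finite automata recognize its domain and its relations. Whether isomorphism of such structures can be decided has so far been studied one class at a time. We settle this question for all hereditary classes of relational structures whose finite members are definable in monadic second-order logic:
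(i) The isomorphism problem for the automatic members of such a class is decidable if and only if the class contains only countably many countable structures up to isomorphism. Otherwise it is $\Pi^0_1$-hard.
(ii) If a quantifier-free formula has the order property in the class, then the problem is $\Sigma^1_1$-complete.
(iii) For a class given by a universal first-order sentence, an algorithm determines which case of (i) applies.
\end{abstract}

\section{Introduction}

Finite automata have served as decision procedures for logical theories since the work of B\"uchi and Elgot \cite{Buc60,Elg61}. Hodgson \cite{Hod82} and Khoussainov and Nerode \cite{KN95} turned this method into a way of presenting infinite structures. The elements of an \emph{automatic structure} are the words of a regular language, and its relations are checked by automata that read their arguments in parallel. Every first-order question about such a structure can be answered from the automata.

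Isomorphism behaves differently. For automatic structures in general it is $\Sigma^1_1$-complete \cite{KNRS07}. It is decidable for ordinals \cite{KRS05} and for Boolean algebras \cite{KNRS07}, and it is $\Pi^0_3$-complete for locally finite graphs \cite{Rub04}. Kuske, Liu, and Lohrey \cite{KLL10} used Hilbert's tenth problem to prove undecidability for equivalence relations, for trees of each height $n\ge2$, and for linear orders. They later showed that the case of linear orders is $\Sigma^1_1$-complete \cite{KLL13}.

These results, like the questions in the surveys \cite{KN08,Rub08}, concern individual classes. The problem behind them is to say \emph{which} classes have a decidable isomorphism problem. We solve it for hereditary classes, that is, classes given by forbidden finite substructures, under the assumption that the finite members are definable in monadic second-order logic ($\MSO$). This covers every class axiomatized by a universal sentence, in any finite relational signature. It also covers, for example, forests, planar graphs, and $k$-colourable graphs. For such a class $\K$ we prove:
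\begin{itemize}
\item The isomorphism problem for the automatic members of $\K$ is decidable if and only if $\K$ has only countably many members up to isomorphism. In every other case it is $\Pi^0_1$-hard (Theorem~\ref{thm:main}).
\item If $\K$ has the quantifier-free order property, then the problem is $\Sigma^1_1$-complete (Theorem~\ref{thm:order}).
\item From a universal sentence one can compute whether the isomorphism problem for its automatic models is decidable (Corollary~\ref{cor:meta}).
\end{itemize}
So within this framework, decidability occurs only when \emph{every} countable member is automatic. Moreover, the two basic examples of \cite{KLL10} account for all undecidability: in each undecidable case we give a reduction from equivalence relations or from linear orders. Ordinals and Boolean algebras escape the theorem because they are not described by forbidden finite relational substructures.

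The main difficulty is that a reduction must stay inside $\K$. It cannot add colours or auxiliary relations to mark the parts of an encoding, so an isomorphism between two encodings might mix these parts. We rule this out in two ways. For classes with the order property, we choose an encoding of linear orders by tuples of minimal length, and show that minimality forces every isomorphism to respect almost all of these tuples. For the other classes, we use the sizes of the minimal finite sets that can be exchanged with arbitrarily distant copies. These sizes are invariant, and they recover the class sizes of an equivalence relation.

The structure theory behind the first result has well-known precursors. Cellular structures were introduced by Schmerl \cite{Sch90}. Their connection with the number of countable structures of a given age is due to Macpherson, Pouzet, and Woodrow \cite{MPW92}. Our division into three cases follows the work of Laskowski, Terry, and Braunfeld on mutual algebraicity \cite{Las13,LT20,BL22a,BL22b}. We prove the part of this theory that we need, in a form that yields automatic structures. What is new are the effective reductions and the dichotomy. A dichotomy for homomorphism problems on automatic structures was recently obtained by Cuvelier and Morvan \cite{CM26}.

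\section{Preliminaries}

We fix a finite relational signature and a number $r\ge3$ that bounds its arities. Substructures are induced. We write $\tp(\bar x/B)$ for the \emph{quantifier-free} type of a tuple $\bar x$ over a set $B$. A tuple is \emph{injective} if its entries are distinct, and we sometimes identify a tuple with its set of entries.

An isomorphism-closed class $\K$ of countable structures is \emph{hereditary} if a countable structure belongs to $\K$ exactly when all its finite substructures do. Equivalently, $\K$ consists of the countable models of a universal theory. A \emph{model of $\K$} is a possibly uncountable model of this theory. We call $\K$ \emph{$\MSO$-definable} if some $\MSO$-sentence holds in a finite structure exactly when that structure belongs to $\K$.

A structure is \emph{automatic} if its domain is a regular language and its relations are recognized by synchronous multi-tape automata; see \cite{Rub08}. The \emph{isomorphism problem for $\K$} is the set of pairs of automatic presentations of isomorphic members of $\K$. Automatic structures are effectively closed under first-order interpretations, disjoint unions, and products. We may always use the length-lexicographic order as an additional relation.

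\begin{theorem}[\cite{Hod82,KN95,BG04}]\label{thm:fo}
Given an automatic structure and a formula of $\FO+\exists^\infty$, possibly with parameters, one can compute an automaton for the relation that the formula defines. In particular, the truth of sentences and the cardinalities of definable sets are computable.
\end{theorem}

Our reductions start from the following results of Kuske, Liu, and Lohrey.

\begin{theorem}\label{thm:kll}
\begin{enumerate}[(a)]
\item \textup{\cite[Section 3]{KLL10}} Isomorphism is $\Pi^0_1$-hard for automatic equivalence structures in which all classes are finite and every class size that occurs does so infinitely often.
\item \textup{\cite{KLL13}} Isomorphism of automatic linear orders is $\Sigma^1_1$-complete.
\end{enumerate}
\end{theorem}

The class $\K$ has the \emph{order property} if there are a quantifier-free formula $\theta$ and tuples $\bar x_i,\bar y_i$ $(i\in\N)$ in a member of $\K$ such that $\theta(\bar x_i,\bar y_j)$ holds exactly for $i\le j$. Parameters in $\theta$ make no difference, since they can be added to the tuples.

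A sequence of possibly infinite tuples is \emph{indiscernible} over $B$ if all increasing finite subsequences of the same length have the same type over $B$. We use two standard facts \cite{She90}. First, by Ramsey's theorem and compactness, any infinite sequence in a model of $\K$ can be replaced by an indiscernible one, indexed by $\N$ or $\Q$, in a model of $\K$. The new sequence satisfies every quantifier-free formula that held for all increasing subsequences of the old one. Second, if $\K$ does not have the order property, then every infinite indiscernible sequence is \emph{symmetric}: the type of a finite subsequence does not change when its members are permuted. Indeed, otherwise a transposition of two neighbours changes the truth of some formula, and this formula has the order property with the remaining members as parameters.

\section{Cellular Structures}\label{sec:cell}

In this section we treat the decidable case and introduce the invariant used in Section~\ref{sec:stable}.

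For disjoint injective tuples $\bar x,\bar y$ of equal length, let $(\bar x\ \bar y)$ be the permutation that exchanges them entry by entry and fixes everything else. The tuples are \emph{exchangeable} if this permutation is an automorphism. This is a first-order property. A structure is \emph{cellular} if it is the disjoint union of a finite set $C$ and of injective tuples which fall into finitely many families, such that any two tuples of one family are exchangeable.

A \emph{scheme} is a finite cellular structure $S$ with a decomposition into $C$ and $t$ families of exactly $r$ tuples each. An atomic formula involves at most $r$ tuples. Hence, for $\bar n\in\{r,r+1,\dots,\aleph_0\}^t$, there is a unique cellular extension $S(\bar n)$ of $S$ with $n_i$ tuples in the $i$th family. Every countable cellular structure has this form, since small families can be moved into $C$. Each $S(\bar n)$ is automatic.

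Let $\sigma_S$ be the first-order sentence which says that there is a copy of $S$ with the following property. Write $\bar x_i$ for the first tuple of the $i$th family, and let $F_i$ consist of the underlying sets of $\bar x_i$ and of all tuples exchangeable with $\bar x_i$. Then the other tuples of the $i$th family are exchangeable with $\bar x_i$, no set belongs to two of the $F_i$, and $C$ together with the members of $F_1,\dots,F_t$ partitions the universe.

A countable model of $\sigma_S$ is isomorphic to $S(|F_1|,\dots,|F_t|)$. To see this, enumerate each further member of $F_i$ by a tuple exchangeable with $\bar x_i$. The exchanges with $\bar x_i$ generate all finitary permutations of the resulting family.

\begin{proposition}\label{prop:dec}
If every member of the hereditary class $\K$ satisfies $\sigma_S$ for some scheme $S$, then the isomorphism problem for $\K$ is decidable.
\end{proposition}

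\begin{proof}
By compactness, finitely many schemes suffice. Given automatic structures $A$ and $B$, we test the corresponding sentences in $A$. If none holds, then $A\notin\K$. Otherwise we find witnesses for some $\sigma_S$ and use Theorem~\ref{thm:fo} to compute $\bar n$ with $A\cong S(\bar n)$.

We have $S(\bar n)\notin\K$ if and only if $S(\bar m)\notin\K$ for some vector $\bar m\le\bar n$ with finite entries. By Dickson's lemma, there are finitely many minimal such $\bar m$ for each of our schemes. So we can decide whether $A\in\K$.

Finally, add to $\sigma_S$ the conditions $|F_i|=n_i$. The resulting sentence of $\FO+\exists^\infty$ holds in $B$ if and only if $B\cong A$.\qed
\end{proof}

Call a finite set $X$, enumerated by $\bar x$, \emph{loose} if for every finite set $B$ there is a tuple that is disjoint from $B\cup X$ and exchangeable with $\bar x$.

\begin{lemma}\label{lem:loose}
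In any structure:
\begin{enumerate}[(a)]
\item If $X$ is loose and $g$ is an automorphism of finite support with $g(X)\cap X=\emptyset$, then $\bar x$ and $g(\bar x)$ are exchangeable.
\item Loose sets are closed under intersection, difference, and union.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose an automorphism $s=(\bar x\ \bar y)$ with $\bar y$ outside the support of $g$. Then $gsg^{-1}=(g(\bar x)\ \bar y)$. Conjugating this by $s$ gives $(g(\bar x)\ \bar x)$.

(b) We use the classical commutator argument for permutation groups. Let $X,Y$ be loose and let $\bar z$ enumerate $X\cap Y$. Let $g$ exchange $X$ with a tuple outside $X\cup Y$ and outside a given finite set. Let $h$ exchange $Y$ with a tuple outside $Y$ and outside the support of $g$. The two supports meet in $X\cap Y$. Therefore $ghgh$ permutes the three tuples $\bar z,g(\bar z),h(\bar z)$ cyclically and fixes all other elements.

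Repeat this with a second such map $h'$, using new elements. The two $3$-cycles generate the alternating group on four tuples. So $(\bar z\ g(\bar z))\,(h(\bar z)\ h'(\bar z))$ is an automorphism. The last two tuples can be chosen outside any finite set. Hence $(\bar z\ g(\bar z))$ agrees with an automorphism on every finite set, and is itself an automorphism. Thus $X\cap Y$ is loose. Composing this exchange with $g$ shows that $X\setminus Y$ is loose. Finally, two disjoint loose sets can be exchanged simultaneously with disjoint copies.\qed
\end{proof}

A \emph{cell} is a minimal non-empty loose set. By Lemma~\ref{lem:loose}, distinct cells are disjoint and every loose set is a union of cells. Isomorphisms map cells to cells.

\section{Classes With the Order Property}\label{sec:order}

Throughout this section, $\K$ is a hereditary class with the order property. We reduce the isomorphism problem for linear orders to that for $\K$.

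\subsection{Construction of the structures}

A \emph{coloured order} is a countable linear order $I$ with a colouring $\gamma:I\to\{1,2\}$. An \emph{order template} consists of a finite set $C$ of constants, numbers $k_1,k_2\ge1$, and a rule that assigns to every coloured order $I$ a structure $M(I)\in\K$ with universe
\[
C\cup\{(i,s)\mid i\in I,\ 1\le s\le k_{\gamma(i)}\}.
\]
We call $i$ the \emph{position} and $s$ the \emph{sort} of $(i,s)$. We write $\bar a_i$ for the tuple of all elements at position $i$, listed by sort. We require:
\begin{description}
\item[(O1)] The truth of an atomic formula depends only on the constants that occur in it and on the sorts, colours, and relative order of the other arguments. It does not depend on $I$.
\item[(O2)] There is a quantifier-free formula $\theta$ with parameters from $C$ such that $\theta(\bar a_i,\bar a_j)\iff i<j$ whenever $\gamma(i)=1$ and $\gamma(j)=2$.
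\end{description}

An order template exists. To obtain one, take an indiscernible sequence $(\bar x_q\bar y_q)_{q\in\Q}$ that witnesses the order property. Let $C$ consist of the entries that do not depend on $q$. By indiscernibility, the other entries are distinct for distinct $q$. Delete the constant entries and repetitions from the tuples. For $I\subseteq\Q$, use $\bar x_q$ at positions of colour $1$ and $\bar y_q$ at positions of colour $2$.

\emph{We fix an order template for which $k_1+k_2$ is minimal.}

For linear orders $L_1,L_2$, let $L_1\cdot L_2$ be obtained by replacing each point of $L_2$ with a copy of $L_1$. Let $\mathbf n$ be the order with $n$ elements and put $[n]=\Q+\mathbf n+\Q$. For a countable linear order $L$ define
\[
B(L)=[3]+[2]\cdot L+[4],\qquad I(L)=\mathbf 2\cdot(B(L)\cdot\Q).
\]
In each copy of the leftmost factor $\mathbf 2$, colour the first point $1$ and the second point $2$. Then $I(L)$ is \emph{alternating}: between two points of the same colour there is a point of the other colour. By (O1), $M(I(L))$ is first-order interpretable in $I(L)$. So it is effectively automatic if $L$ is automatic.

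\subsection{Recovering the linear order}

\begin{lemma}\label{lem:rigid}
Let $I,I'$ be alternating coloured orders and let $f:M(I)\to M(I')$ be an isomorphism. There are finite sets $F\subseteq I$ and $F'\subseteq I'$ and a bijection $g:I\setminus F\to I'\setminus F'$ such that $f$ maps the elements at position $i$ onto the elements at position $g(i)$.
\end{lemma}

\begin{proof}
Let $P\subseteq I'$ be the finite set of positions occupied by elements of $f(C)$. Discard the finitely many $i\in I$ for which $f(\bar a_i)$ contains a constant or an element at a position in $P$. The \emph{profile} of a remaining point $i$ records $\gamma(i)$, the sorts and colours of the entries of $f(\bar a_i)$, and the relative order of their positions and the points of $P$. There are finitely many profiles. Call $i$ \emph{broken} if $f(\bar a_i)$ occupies more than one position. Let $\theta^f$ be $\theta$ with its parameters replaced by their images.

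\medskip\noindent\emph{Claim.} Suppose that $\gamma(i)=1$, $\gamma(j)=2$, one of $i,j$ is broken, and $f(\bar a_i)$ and $f(\bar a_j)$ have no position in common. Then the truth of $\theta^f(f(\bar a_i),f(\bar a_j))$ depends only on the profiles of $i$ and $j$.

\medskip
By (O1), the truth value is determined by the profiles and by the way in which the positions of the two tuples are interleaved. Any two interleavings compatible with the profiles are connected by a sequence of swaps. Each swap exchanges a position $p$ of the first tuple with a neighbouring position $p'$ of the second, with no point of $P$ between them.

Suppose that such a swap changes the truth value. We build a new order template. Its constants are $C$, the elements at the positions in $P$, and all entries of the two tuples at positions other than $p,p'$. Given a coloured order, insert it in place of $\{p,p'\}$. At each point of colour $1$ put a copy of the entries at $p$, and at each point of colour $2$ put a copy of the entries at $p'$. The result is a substructure of a structure from the old template. Hence it belongs to $\K$ and satisfies (O1). Condition (O2) holds for $\theta^f$ or its negation, with the other entries as parameters. Since one tuple is broken, fewer than $k_1+k_2$ entries lie at $p$ and $p'$. This contradicts minimality and proves the claim.

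Now suppose that infinitely many points are broken. Infinitely many of them have the same profile, say of colour $1$; the other colour is symmetric. As $I$ is alternating, for every $n$ there is a point $j$ of colour $2$ that has not been discarded and has $n$ of these points on each side. Only boundedly many tuples $f(\bar a_i)$ share a position with $f(\bar a_j)$. So for large $n$ we find broken points $i<j<i'$, with $i$ and $i'$ of the same profile, such that the claim applies to $(i,j)$ and to $(i',j)$. But $\theta(\bar a_i,\bar a_j)$ holds and $\theta(\bar a_{i'},\bar a_j)$ fails, a contradiction.

Thus $f$ maps almost every $\bar a_i$ into a single position. The same holds for $f^{-1}$, and the lemma follows.\qed
\end{proof}

\begin{lemma}\label{lem:decode}
If $M(I(L))\cong M(I(L'))$, then $L\cong L'$.
\end{lemma}

\begin{proof}
Let $I=I(L)$ and $I'=I(L')$, and take $f,g,F,F'$ as in Lemma~\ref{lem:rigid}. We may assume that $F$ and $F'$ contain the points discarded in its proof. Partition $I\setminus F$ into finitely many classes according to the profile of $i$ under $f$ and the profile of $g(i)$ under $f^{-1}$. By (O1) and (O2), the following hold for distinct points $i,j$:
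\begin{enumerate}[(1)]
\item If $i$ and $j$ have different colours, then their order is determined by their classes and the order of $g(i),g(j)$.
\item If $g(i)$ and $g(j)$ have different colours, then their order is determined by the classes and the order of $i,j$.
\end{enumerate}
Write $I=\sum_{q\in\Q}I_q$ with $I_q=\mathbf 2\cdot B(L)$. Shrinking an interval once for each class, we find a non-empty open interval $U\subseteq\Q$ with the following property. The set $J=\bigcup_{q\in U}I_q$ avoids $F$, and each class either misses $J$ or meets $I_q$ for a dense set of $q\in U$.

We first show that $g$ is monotone on $J$. Let $X,Y$ be classes of different colours that meet $J$. Both orders occur among the pairs from $(X\cap J)\times(Y\cap J)$. By (1), $g$ either preserves the order of all these pairs or reverses it for all of them. The choice does not depend on $Y$: two points of $X\cap J$ from different $I_q$ have points of every such class $Y$ between them, and each of these determines the order of their images. By symmetry, the choice does not depend on $X$ either. Since $I$ is alternating, $g$ is monotone on all of $J$. After shrinking $U$ again, we may assume that no point of $F'$ lies between two points of $g(J)$.

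Next we show that $g(J)$ is an interval. Let $g(z)$ lie between two points of $g(J)$, and suppose that $g(J)$ contains a point of the other colour, say from $g(X)$. By density, $g(z)$ lies between $g(i)$ and $g(i')$ for some $i,i'\in X\cap J$. By (2), $z$ lies between $i$ and $i'$, so $z\in J$. Apply this first to a point that lies between two equally coloured points of $g(J)$ and has the other colour. It shows that both colours occur in $g(J)$. The argument therefore applies to every $z$, and $g(J)$ is an interval.

The maximal finite intervals of $I$ and $I'$, which we call \emph{blocks}, have size $2$, $4$, $6$, or $8$. Neither $J$ nor $g(J)$ has an endpoint, so $g$ maps the blocks in $J$ onto blocks of the same size. Call the blocks of size $6$ or $8$ \emph{large}. If two large blocks have no large block between them, then they come from the same copy of $B(L)$ or $B(L')$, and the one of size $6$ comes first. Hence $g$ is increasing. The blocks of size $4$ between two such blocks are ordered like $L$ in $I$ and like $L'$ in $I'$. Thus $L\cong L'$.\qed
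\end{proof}

So $L\mapsto M(I(L))$ preserves and reflects isomorphism. If $\K$ is $\MSO$-definable, then membership of an automatic structure in $\K$ is a $\Pi^0_1$-property, and the isomorphism problem belongs to $\Sigma^1_1$. With Theorem~\ref{thm:kll}(b) we get:

\begin{theorem}\label{thm:order}
A hereditary class with the order property has $2^{\aleph_0}$ members up to isomorphism, and its isomorphism problem is $\Sigma^1_1$-hard. The problem is $\Sigma^1_1$-complete if the class is $\MSO$-definable.
\end{theorem}

The theorem applies, for instance, to every hereditary class of tournaments or of linearly ordered structures that has an infinite member. It also applies to every hereditary class of partial orders with chains of unbounded length.

\section{Classes Without the Order Property}\label{sec:stable}

Throughout this section, $\K$ is a hereditary class without the order property. We show that either Proposition~\ref{prop:dec} applies or $\K$ encodes equivalence relations.

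Call a countable equivalence structure \emph{plain} if its classes are finite, have at least three elements, and every size that occurs does so infinitely often. A \emph{coding} is a map $\E\mapsto M(\E)$ from plain equivalence structures to $\K$ that preserves isomorphism, effectively preserves automaticity, and has the following properties for some constants $k,D\ge1$:
\begin{description}
\item[(P1)] For every class size $n$ of $\E$, some cell of $M(\E)$ has size $cn+d$ with $1\le c\le k$ and $|d|\le D$.
\item[(P2)] Every cell of $M(\E)$ has size $cn+d$ with $0\le c\le k$, $|d|\le D$, and $n$ a class size of $\E$.
\end{description}
Here $c$ and $d$ are integers.

\begin{lemma}\label{lem:coding}
If $\K$ has a coding, then it has $2^{\aleph_0}$ members up to isomorphism, and its isomorphism problem is $\Pi^0_1$-hard.
\end{lemma}

\begin{proof}
Put $n_0=2D+1$ and $K=kn_0+2D+1$. For $\E$ as in Theorem~\ref{thm:kll}(a), let $\E^*$ be obtained by enlarging each class of size $m$ to size $Km+n_0$. This structure is plain, and it is effectively automatic if $\E$ is automatic.

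Suppose that $M(\E_1^*)\cong M(\E_2^*)$, and let $n$ be a class size of $\E_1^*$. By (P1) and (P2), we have $cn+d=c'n'+d'$ with $c\ge1$ and $n'$ a class size of $\E_2^*$. Then $(c-c')n_0+(d-d')$ is divisible by $K$ and has absolute value less than $K$, so it is $0$. As $|d-d'|<n_0$, we get $c=c'$ and $d=d'$, and hence $n=n'$. By symmetry, $\E_1$ and $\E_2$ have the same class sizes, so they are isomorphic. Thus $\E\mapsto M(\E^*)$ preserves and reflects isomorphism.\qed
\end{proof}

\subsection{Codings from class templates}

A \emph{class template} is a member of $\K$ that is the disjoint union of a finite set $C$ and of injective tuples $\bar b_i$ and $\bar a_{ij}$ $(i,j\in\N)$, subject to the following conditions. Permuting the row index $i$ gives an automorphism fixing $C$, and so does permuting the index $j$ within any one row. Moreover, some quantifier-free formula $\theta$ with parameters from $C$ satisfies
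\[
\theta(\bar a_{ij},\bar b_{i'})\iff i=i'.
\]

\begin{lemma}\label{lem:extract}
Let $\theta$ be quantifier-free. Suppose that for every $n$, some model of $\K$ contains tuples $\bar b_i$ and injective tuples $\bar a_{ij}$ $(i,j<n)$ such that:
\begin{itemize}
\item the $\bar a_{ij}$ are disjoint from each other and from all $\bar b_{i'}$, and
\item $\theta(\bar a_{ij},\bar b_i)$ holds, while $\theta(\bar a_{lj},\bar b_i)$ fails for $l>i$.
\end{itemize}
Then $\K$ has a class template.
\end{lemma}

\begin{proof}
Apply Ramsey's theorem and compactness, first within the rows and then to the sequence of rows. This gives an infinite array with the same properties in which each row $(\bar a_{ij})_j$ is indiscernible over the rest of the array, and the sequence of rows $(\bar b_i,\bar a_{i0},\bar a_{i1},\dots)$ is indiscernible. All these sequences are symmetric. In particular, $\theta(\bar a_{lj},\bar b_i)$ fails for all $l\ne i$. Move the entries of $\bar b_i$ that do not depend on $i$ into $C$, and delete repetitions. The remaining entries are distinct for distinct $i$.\qed
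\end{proof}

\begin{lemma}\label{lem:class}
If $\K$ has a class template, then it has a coding.
\end{lemma}

\begin{proof}
Let $M(\E)$ consist of $C$, a tuple $\bar b_X$ for each class $X$ of $\E$, and a tuple $\bar a_e$ for each element $e$, related as in the template. This structure embeds into the template and is first-order interpretable in $\E$. Let $k$ be the length of $\bar a_e$, and let $D$ bound $k$, $|C|$, and the length of $\bar b_X$.

For a class $X$ of size $n$, let $\hat X$ be the union of $\bar b_X$ and all $\bar a_e$ with $e\in X$. There are infinitely many classes of size $n$, so $\hat X$ is loose and hence a union of cells. Any cell outside the sets $\hat X$ lies in $C$.

The symmetric group on $X$ acts by automorphisms and permutes the cells. Suppose that a cell $Z\subseteq\hat X$ is not contained in a single $\bar a_e$. Then $Z$ meets $\bar b_X$, or it meets two different tuples $\bar a_e,\bar a_{e'}$. An automorphism that fixes an element of $Z$ maps $Z$ onto itself. As $n\ge3$, the stabilizers of $e$ and $e'$ generate the symmetric group. In either case, therefore, $Z$ is invariant under the whole group. Its size is then $cn+d$ with $0\le c\le k$ and $0\le d\le D$, where $c\ge1$ if $Z$ meets some $\bar a_e$. This proves (P2).

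If (P1) failed for $X$, then each $\bar a_e$ with $e\in X$ would be a union of cells, and hence loose. Apply Lemma~\ref{lem:loose}(a) to an automorphism that exchanges $\hat X$ with $\hat Y$, for another class $Y$ of size $n$. It shows that $\bar a_e$ is exchangeable with some $\bar a_{e'}$, $e'\in Y$. This exchange fixes $C$ and $\bar b_X$. But $\theta(\bar a_e,\bar b_X)$ holds and $\theta(\bar a_{e'},\bar b_X)$ fails.\qed
\end{proof}

\subsection{Limit types and links}

Assume from now on that $\K$ has no class template. Fix an infinite structure $M\in\K$ and an $\aleph_1$-saturated elementary extension $N$. A \emph{limit type} is a type $\tp(\bar x/M)$ where $\bar x$ is a finite injective tuple from $N\setminus M$.

We recall the product of types from stability theory, in its description by double limits \cite{BY14}. Every limit type $p$ is finitely satisfiable in $M$. So there is an ultrafilter $\U$ on tuples from $M$ such that $p$ consists of the formulas that hold for $\U$-almost all tuples. Given limit types $p,q$ with ultrafilters $\U,\V$, put $\theta(\bar x,\bar y)$ into $p\otimes q$ if
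\[
\text{for $\U$-almost all $\bar a$, for $\V$-almost all $\bar b$,}\quad\theta(\bar a,\bar b).
\]
The two quantifiers commute. Otherwise, after negating $\theta$ if necessary, we could choose $\bar a_0,\bar b_0,\bar a_1,\bar b_1,\dots$ in turn so that $\theta(\bar a_i,\bar b_j)$ holds exactly for $i\le j$. The definition depends on the inner ultrafilter only through its type, so $p\otimes q$ depends only on $p$ and $q$. By saturation it is again a limit type. The product is commutative and associative, and it commutes with restriction to subtuples.

A partition of a finite set $X\subseteq N\setminus M$ is a \emph{splitting} if $\tp(X/M)$ is the product of the types of the parts. A \emph{link} is a set of at least two and at most $r$ elements that has no splitting into two non-empty parts. Both notions depend only on limit types.

\begin{lemma}\label{lem:split}
A partition of $X$ is a splitting if and only if each link contained in $X$ lies within one part.
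\end{lemma}

\begin{proof}
Splittings restrict to subsets, which gives one direction. For the other, we may assume $|X|\le r$, since types are determined by atomic formulas. Split $X$ repeatedly until every piece is a singleton or a link. Each piece lies within one part of the given partition. Regrouping the factors proves the claim.\qed
\end{proof}

Let $G$ be the graph on $N\setminus M$ in which two elements are adjacent if they lie in a common link.

\begin{lemma}\label{lem:finite}
There are finitely many limit types of each length, and $G$ has bounded degree.
\end{lemma}

\begin{proof}
Suppose that there are infinitely many limit types of some length. Then, for some atomic formula $\theta(\bar x,\bar y)$, there are types $p_0,p_1,\dots$ with pairwise distinct sets $R_i=\{\bar b\text{ in }M\mid\theta(\bar x,\bar b)\in p_i\}$. Since $M$ is countable, we may assume that the $R_i$ converge pointwise to a set $R$ that differs from all of them. Passing to a subsequence, we find tuples $\bar b_i$ such that $R_i$ differs from $R$ at $\bar b_i$ and agrees with $R$ at $\bar b_0,\dots,\bar b_{i-1}$. After passing to a further subsequence and possibly negating $\theta$, no $\bar b_i$ belongs to $R$. So $\theta(\bar x,\bar b_i)$ belongs to $p_i$ but not to $p_l$ for $l>i$. Products of the $p_i$ provide arbitrarily many disjoint realizations $\bar a_{ij}$ of $p_i$. Lemma~\ref{lem:extract} now gives a class template, a contradiction.

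Suppose that the degree of $G$ is unbounded. Apply the sunflower lemma to the links through an element of large degree. For each $n$ we obtain links $\bar a_0\bar b,\dots,\bar a_{n-1}\bar b$, where the tuples $\bar b,\bar a_0,\dots,\bar a_{n-1}$ are non-empty and pairwise disjoint. By the first part, we may assume that all these links have one limit type, which does not depend on $n$. Since a link does not split, this type contains a formula $\theta$ that is not in $\tp(\bar a_0/M)\otimes\tp(\bar b/M)$. Realize the product of $n$ copies of $\tp(\bar b\bar a_0\cdots\bar a_{n-1}/M)$, and add the parameters of $\theta$ to each copy of $\bar b$. Again Lemma~\ref{lem:extract} gives a class template.\qed
\end{proof}

\subsection{Bounded components}

\begin{lemma}\label{lem:bounded}
If the components of $G$ have bounded size, then $M$ satisfies $\sigma_S$ for some scheme $S$.
\end{lemma}

\begin{proof}
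Enumerate each component by a tuple. By Lemma~\ref{lem:finite}, these tuples have finitely many limit types. By Lemma~\ref{lem:split}, the components induce a splitting of every finite subset of $N\setminus M$. Hence two components of the same type are exchangeable in $N$. All but finitely many components have a type that occurs infinitely often. These components are loose, so they are unions of cells.

Call two cells of $N$ equivalent if they are equal or have exchangeable enumerations. This is an equivalence relation, and its classes are infinite. By Lemma~\ref{lem:loose}(a), corresponding cells in two loose components of the same type are equivalent. So finitely many equivalence classes $F_1,\dots,F_t$ cover all but finitely many elements of $N\setminus M$.

The set $C$ of elements of $N$ that these classes do not cover is definable with parameters and countable. By saturation it is finite. Choose a tuple enumerating a member of each $F_i$, together with $r-1$ tuples that enumerate other members and are exchangeable with it. With $C$, they form a scheme $S$ and witness $\sigma_S$ in $N$. Hence $M$ satisfies $\sigma_S$.\qed
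\end{proof}

\subsection{Codings from long paths}

The next lemma is the only step towards undecidability that uses $\MSO$-definability.

\begin{lemma}\label{lem:paths}
If $\K$ is $\MSO$-definable and the components of $G$ do not have bounded size, then $\K$ has a coding.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:finite}, there is a finite set $C\subseteq M$ such that distinct limit types of length at most $r$ have distinct restrictions to $C$.

\medskip\noindent\emph{Layers.}
Since $G$ has bounded degree, it contains shortest paths $v_0,\dots,v_n$ of every length $n$. Choose links $Z_i\supseteq\{v_{i-1},v_i\}$. Every element of $Z_i$ has distance $i-1$ or $i$ from $v_0$. Let the $d$th \emph{layer} consist of the elements of $Z_1\cup\dots\cup Z_n$ at distance $d$ from $v_0$. It is contained in $Z_d\cup Z_{d+1}$, so it has at most $2r$ elements. Enumerate it, starting with $v_d$.

A \emph{window} is a sequence of $r$ consecutive layers. Its \emph{letter} records the sizes of these layers and their joint limit type. Let $\Gamma$ be the finite set of letters that arise in this way. In each of them:
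\begin{description}
\item[(L1)] Every link lies within two consecutive layers.
\item[(L2)] The first elements of consecutive layers lie in a common link. Every element of an inner layer of the window lies in a common link with the first element of that layer.
\end{description}

\noindent\emph{Words.}
Call a non-empty word $w$ over $\Gamma$ \emph{consistent} if consecutive letters agree on the $r-1$ layers that they share. Such a word describes a sequence of layers. We assign a limit type $q(Z)$ to each set $Z$ of at most $r$ of their elements. Cut $Z$ at the layers that it does not meet. Each piece lies within a window, whose letter specifies a type for the piece. Let $q(Z)$ be the product of these types.

By (L1) and Lemma~\ref{lem:split}, $q(Z')$ is the restriction of $q(Z)$ for $Z'\subseteq Z$. If $w$ comes from a shortest path in $G$, then $q(Z)$ is the actual type of $Z$, for the same reason. Let $P(w)$ be the structure on $C$ and the layers whose relations are prescribed by the types $q(Z)$.

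The structure $P(w)$ has boundedly many elements per position of $w$, and fixed first-order formulas define it in $w$. By the theorem of B\"uchi and Elgot, the consistent words $w$ with $P(w)\in\K$ form a regular language. This language is infinite, so it contains $xy^*z$ for some non-empty word $y$.

\medskip\noindent\emph{The coding.}
The bi-infinite word $\cdots yyy\cdots$ describes a structure $\Pi$. Each finite substructure of $\Pi$ embeds into some $P(xy^nz)$, so $\Pi\in\K$. Group the layers into \emph{segments} of $|y|$ consecutive layers. The universe of $\Pi$ becomes $C\cup(\Z\times\{1,\dots,k\})$, where $k$ is the size of a segment. Since the product of types is commutative, $q(Z)$ depends only on the second components of the elements of $Z$ and on the equality and successor relations between their segments.

Given a plain equivalence structure $\E$, arrange each class as a directed path, using the length-lexicographic order if $\E$ is automatic. Let $M(\E)$ consist of $C$ and one segment for each element of $\E$, with types and relations given by the same rule. This structure is first-order interpretable in the union of the paths. Its finite substructures embed into $\Pi$, so it belongs to $\K$.

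\medskip\noindent\emph{The cells.}
Define links and components in $M(\E)\setminus C$ by means of the types $q(Z)$. By the choice of $C$, every automorphism that fixes $C$ pointwise preserves links. Each component lies within one path. By Lemma~\ref{lem:split}, it is exchangeable with the corresponding component of any other path of the same length. So components are loose.

Suppose that a non-empty proper subset $Y$ of a component $X$ were loose. Some link meets both $Y$ and $X\setminus Y$. Exchanging $Y$ with a tuple outside $C\cup X$ would map this link to a link that meets both $X$ and its complement, which is impossible. Thus the components are cells, and any other cell lies in $C$.

By (L2), for a path of $n$ segments, one component contains all elements outside the first and the last layer. Its size lies between $kn-4r$ and $kn$, and the other components of that path have at most $4r$ elements. So (P1) and (P2) hold with $D=\max(4r,|C|)$.\qed
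\end{proof}

We can now combine the three cases.

\begin{theorem}\label{thm:main}
For an $\MSO$-definable hereditary class $\K$, the following are equivalent:
\begin{enumerate}[(1)]
\item The isomorphism problem for $\K$ is decidable.
\item $\K$ has only countably many members up to isomorphism.
\item Every member of $\K$ is cellular.
\item Every member of $\K$ has an automatic presentation.
\end{enumerate}
If they fail, then the isomorphism problem for $\K$ is $\Pi^0_1$-hard.
\end{theorem}

\begin{proof}
Suppose that $\K$ has the order property or a coding. By Theorem~\ref{thm:order} or Lemma~\ref{lem:coding}, its isomorphism problem is $\Pi^0_1$-hard and it has $2^{\aleph_0}$ members. Up to isomorphism, there are only countably many countable cellular structures and only countably many automatic ones. So (1)--(4) all fail.

Otherwise, $\K$ has no class template by Lemma~\ref{lem:class}. By Lemmas~\ref{lem:bounded} and~\ref{lem:paths}, every infinite member satisfies some $\sigma_S$. Every finite member does so as well, for a scheme without families. This gives (2), (3), and (4), and Proposition~\ref{prop:dec} gives (1).\qed
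\end{proof}

The lower bound $\Pi^0_1$ cannot be raised in general, since the problem is $\Pi^0_1$-complete for equivalence relations \cite{KLL10}.

\section{Conclusion}

We have determined exactly which $\MSO$-definable hereditary classes of automatic structures have a decidable isomorphism problem, and we have found the exact complexity for all those with the order property. Two things are not settled here. For undecidable classes without the order property, we do not determine the exact degree; the results of \cite{KLL10} on trees of finite height show that it varies. Our methods also do not apply to classes that are not hereditary in a relational signature, such as groups or $\omega$-words.

We end by showing that the dichotomy is effective for universal sentences. A related criterion for finite graphs, concerning the growth rate of a hereditary class, was shown to be decidable in \cite{ACFL16}.

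\begin{corollary}\label{cor:meta}
Given a universal first-order sentence $\varphi$ over a finite relational signature, one can decide whether the isomorphism problem for the automatic models of $\varphi$ is decidable.
\end{corollary}

\begin{proof}
Let $\K$ be the class of countable models of $\varphi$. We run two searches in parallel.

The first looks for a proof of $\varphi\to\sigma_{S_1}\vee\dots\vee\sigma_{S_m}$ for some schemes $S_1,\dots,S_m$. By compactness and the proof of Theorem~\ref{thm:main}, it succeeds exactly in the decidable case.

The second looks for one of the following objects:
\begin{itemize}
\item an order template for $\K$;
\item a class template for $\K$;
\item an automatic model $A$ of $\varphi$, a first-order formula with parameters that defines a locally finite graph on $A$, and an automatic map $s$ from a regular subset of $A$ to itself, such that $s$ is injective but not surjective and each $x$ is adjacent to $s(x)$.
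\end{itemize}
A template is specified by the truth values of atomic formulas on finitely many patterns of indices. As $\varphi$ is universal, index sets of bounded size suffice to check that its structures satisfy $\varphi$. The conditions on $\theta$ are finite checks as well. Objects of the third kind can be recognized by Theorem~\ref{thm:fo}.

In the undecidable case, one of these objects exists. Indeed, if there is no template, then the proof of Lemma~\ref{lem:paths} applies. Let $A$ be the part of $\Pi$ formed by $C$ and the segments with non-negative index. Its graph of links is locally finite and definable over $C$. Let $s$ map the first element of each layer to the first element of the next.

Conversely, a template implies undecidability by Theorem~\ref{thm:order} or Lemmas~\ref{lem:coding} and~\ref{lem:class}. An object of the third kind gives a definable locally finite graph with an infinite component. This cannot happen in a cellular structure. There, the component of $x$ lies within $C$, the finite families, and the tuples that contain $x$ or a parameter: a neighbour in any other tuple would have infinitely many images under automorphisms fixing all these elements. So $A$ is not cellular, and the problem is undecidable by Theorem~\ref{thm:main}. Thus exactly one of the two searches succeeds.\qed
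\end{proof}

\end{document}
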